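\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}

\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\frg{{\mathfrak g}}
\newcommand\frh{{\mathfrak h}}
\newcommand\frk{{\mathfrak k}}
\newcommand\frp{{\mathfrak p}}
\newcommand\bbC{{\mathbb C}}
\newcommand\bbR{{\mathbb R}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cI{{\mathcal I}}
\newcommand\cO{{\mathcal O}}
\newcommand\sM{{\mathsf M}}
\newcommand\sL{{\mathsf L}}
\newcommand\sP{{\mathsf P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Dirac cohomology for complex groups]{Dirac cohomology for complex groups\\ and the Dirac series of $E_8$}
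\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we compute the Dirac cohomology of every irreducible Harish-Chandra module, unitary or not, of a complex semisimple Lie group. The answer is given by a Kazhdan--Lusztig polynomial. From it we derive an exact parametrization of the Dirac series of the simply laced complex groups by irreducibly induced modules. For complex $E_8$ this sharpens a theorem of Barbasch and Wong, and shows that there are $131$ scattered representations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Parthasarathy \cite{P} brought the Dirac operator into representation theory as a means of constructing discrete series. Vogan later attached to it an invariant $H_D(\pi)$ of an arbitrary $(\frg,K)$-module $\pi$, its {\bf Dirac cohomology}. By a theorem of Huang and Pand\v zi\'c \cite{HP}, a nonzero $H_D(\pi)$ determines the infinitesimal character of an irreducible $\pi$. The basic questions are which irreducible modules have $H_D(\pi)\neq0$, and how large $H_D(\pi)$ is.

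\medskip
For a complex group $G$, work on these questions has concentrated on the {\bf Dirac series} $\widehat G^d$, the set of irreducible \emph{unitary} modules with $H_D\neq0$. Its members with integral infinitesimal character go back to Enright \cite{En}. Barbasch and Pand\v zi\'c \cite{BP} conjectured that every member is induced from a unipotent representation twisted by a unitary character. Ding and Dong \cite{DD} reduced the classification to finitely many {\bf scattered representations}. It was then carried out for $G_2$ and $F_4$ in \cite{DD}, for $E_6$ in \cite{D}, for the classical groups in \cite{BDW}, and for $E_7$ in \cite{DW}.

The last case, $E_8$, is due to Barbasch and Wong \cite{BW}. Using bottom layer $K$-types and machine calculations, they showed that each member of $\widehat G^d$ is the lowest $K$-type subquotient of an induced module of the expected kind, and they deduced that its Dirac cohomology has multiplicity $2^4$. They had to assume that two spherical unipotent representations are unitary. This has since been proved by Davis and Mason-Brown \cite{DM}.

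\medskip
In this paper we remove the unitarity hypothesis, and treat all complex groups at once. Let $G$ be a simply connected complex semisimple group of rank $\ell$. We write $J(\la_L,\la_R)$ for the irreducible module with Zhelobenko parameter $(\la_L,\la_R)$, and $V(\eta)$ for the $K$-type of highest weight $\eta$. Let $\Delta_\la$ be the system of integral roots of $\la$, with simple roots $\Pi_\la$ and Weyl group $W_\la$, and let $P_{y,w}$ be the Kazhdan--Lusztig polynomials of $W_\la$. Our main result is the following.

\begin{theorem}[Proposition \ref{prop-main}]\label{thm-A}
The irreducible $(\frg,K)$-modules with nonzero Dirac cohomology are exactly the modules
$$J(\la,-w\la),\qquad 2\la \text{ dominant regular integral},\quad w\in W_\la .$$
They are pairwise inequivalent, and
$$H_D\big(J(\la,-w\la)\big)\cong 2^{\lfloor \ell/2\rfloor}\,P_{e,w}(1)\;V(2\la-\rho).$$
\end{theorem}

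For simply laced groups, we use this formula to decide which of these modules are unitary. Given $I\subseteq\Pi_\la$, let $w_I$ be the longest element of the subgroup of $W_\la$ generated by the reflections in $I$. Let $M_I$ be the Levi subgroup whose roots are the roots of $G$ lying in $\bbR I$, and let $M_IN$ be a parabolic subgroup with this Levi factor. For a simple factor $\cF$ of $M_I$, let $\la_\cF$ be the restriction of $\la$ to $\cF$. It is dominant for the positive roots that $\cF$ inherits from $G$.

\begin{theorem}[Propositions \ref{prop-levi} and \ref{prop-simple}]\label{thm-B}
Let $G$ be simply laced. Then $\widehat G^d$ is in bijection with the pairs $(\la,I)$ such that $2\la$ is dominant regular integral, $I\subseteq\Pi_\la$, and $\la_\cF$ occurs in Table \ref{tab} for every simple factor $\cF$ of $M_I$. The pair $(\la,I)$ corresponds to the full induced module
$$J(\la,-w_I\la)=\Ind_{M_IN}^G\big(J_{M_I}(\la,-w_I\la)\otimes{\bf 1}\big),$$
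which is irreducible. The inducing module has unitary central character, and on each $\cF$ it is a unipotent representation attached to the orbit in the table. Exactly one $K$-type contributes to the Dirac cohomology, and it occurs with multiplicity one.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & $\la$ & $\Delta_\la$ & $d(\la)$ & Orbit\\
\hline\hline
any & $\rho$ & all roots & $1$ & $0$\\
\hline
$D_{a+b}$, $2\le a\le b$ & $\{(a-\frac12,\dots,\frac12;\ b-1,\dots,1,0)\}$ & $D_a+D_b$ & $2^{a-1}$ & $[3,2^{2a-2},1^{2b-2a+1}]$\\
\hline
$E_6$ & $\frac12[1,1,1,1,1,1]$ & $A_5+A_1$ & $2$ & $3A_1$\\
\hline
$E_7$ & $\frac12[1,1,1,1,1,1,2]$ & $D_6+A_1$ & $2$ & $(3A_1)'$\\
$E_7$ & $\frac12[1,1,1,1,1,1,1]$ & $A_7$ & $8$ & $4A_1$\\
\hline
$E_8$ & $\frac12[1,1,1,1,1,1,2,2]$ & $E_7+A_1$ & $2$ & $3A_1$\\
$E_8$ & $\frac12[1,1,1,1,1,1,1,1]$ & $D_8$ & $16$ & $4A_1$\\
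\hline
\end{tabular}
\medskip
\caption{In the second column, brackets denote fundamental weight coordinates in Bourbaki's order, and braces denote the dominant conjugate. The number $d(\la)$ is defined in Section \ref{sec-simple}.}\label{tab}
\end{table}

To our knowledge, Theorem \ref{thm-A} is new for non-unitary modules. The nearest earlier results concern highest weight modules \cite{HX}, groups of equal rank \cite{H}, and the twisted Dirac index \cite{BPT}. The index is only an Euler characteristic, and for complex groups the untwisted one vanishes identically.

In Types $A$, $D$, $E_6$ and $E_7$, Theorem \ref{thm-B} recasts the classifications cited above. In Type $E_8$ it contains the theorem of \cite{BW}. It adds the irreducibility of the induced modules and a parametrization without repetitions, from which we list the $131$ scattered representations (Proposition \ref{prop-count}). The proof uses none of the earlier classifications, and excludes the non-unitary modules without machine calculation. The unitarity of the modules in Table \ref{tab} is quoted from \cite{B} and \cite{MM,DM}.

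\section{Preliminaries}
\subsection{Complex groups}
Let $K$ be a maximal compact subgroup of $G$, and $H=TA$ a Cartan subgroup with $T\subset K$. Real Lie algebras carry a subscript $0$, and $\frg=\frk\oplus\frp$ is the complexified Cartan decomposition. Let $\Delta\supset\Delta^+$ be the roots and positive roots of $(\frg_0,\frh_0)$. Let $W$ be the Weyl group, $\Lambda$ the weight lattice, and $\rho$ the half sum of $\Delta^+$. We identify $\frg$ with $\frg_0\oplus\frg_0$ so that $\frk=\{(x,-{}^tx)\}$, and call the two summands the left and right factors.

For $\la_L-\la_R\in\Lambda$, let $X(\la_L,\la_R)$ be the normalized principal series induced from the character of $H$ given by $\la_L-\la_R$ on $T$ and by $\la_L+\la_R$ on $A$. It has infinitesimal character $(\la_L,\la_R)$, and
\begin{equation}\label{eq-frob}
X(\la_L,\la_R)|_K=\Ind_T^K\bbC_{\la_L-\la_R}.
\end{equation}
Its irreducible subquotient containing the $K$-type of extremal weight $\la_L-\la_R$ is $J(\la_L,\la_R)$.

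\begin{theorem}[Zhelobenko; see {\cite[Section 2]{BP}}]\label{thm-Zh}
The modules $J(\la_L,\la_R)$ exhaust the irreducible $(\frg,K)$-modules. Two of them are equivalent exactly when their parameters are conjugate under the diagonal action of $W$, and then the two principal series have the same composition factors. For real parameters, $J(\la_L,\la_R)$ is Hermitian exactly when some element of $W$ fixes $\la_L-\la_R$ and negates $\la_L+\la_R$.
\end{theorem}

\subsection{Dirac cohomology}\label{sec-dirac}
Let $S_G$ be a spin module for the Clifford algebra $C(\frp)$. Since $K$ is simply connected it acts on $S_G$, and by \cite[Lemma 2.2]{BP},
\begin{equation}\label{eq-spin}
S_G\cong 2^{\lfloor\ell/2\rfloor}V(\rho).
\end{equation}
For an orthonormal basis $Z_a$ of $\frp$, the Dirac operator $D=\sum Z_a\otimes Z_a$ acts on $\pi\otimes S_G$ and commutes with $K$. By definition, $H_D(\pi)=\ker D/(\ker D\cap\operatorname{im}D)$.

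Let $\Omega_L,\Omega_R$ be the Casimir elements of the two factors, shifted so that they act on $X(\la_L,\la_R)$ by $\langle\la_L,\la_L\rangle$ and $\langle\la_R,\la_R\rangle$. After rescaling $D$, Parthasarathy's formula \cite{P} reads
\begin{equation}\label{eq-square}
D^2=\|\tau+\rho\|^2-2\Omega_L-2\Omega_R\quad\text{on the $V(\tau)$-isotypic part of }\pi\otimes S_G .
\end{equation}

Suppose that $\pi$ is irreducible and $V(\tau)$ occurs in $H_D(\pi)$. By \cite[Theorem 2.3]{HP}, $\pi$ has infinitesimal character $(\la,-\la)$ with $2\la=\tau+\rho$. So we fix $\la$ with $2\la$ dominant regular integral. The modules to be examined are the pairwise inequivalent
$$J(\la,-w\la),\qquad w\in\widetilde W_\la:=\{w\in W\ |\ \la+w\la\in\Lambda\},$$
and only $V(2\la-\rho)$ can occur in their Dirac cohomology. The group $W_\la$ consists of the $w$ for which $\la-w\la$ lies in the root lattice, so $W_\la\subseteq\widetilde W_\la$.

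Define an exact functor on admissible $(\frg,K)$-modules by
$$\cC(\pi):=\Hom_K\big(V(2\la-\rho),\pi\otimes S_G\big).$$
The operator $D$ is a natural endomorphism of $\cC$. For an endomorphism $\delta$ of square zero of a finite dimensional space $A$, put $h(A,\delta):=\dim(\ker\delta/\operatorname{im}\delta)$. If $\pi$ has infinitesimal character $(\la,-\la)$, then $D^2=0$ on $\cC(\pi)$, and $h(\cC(\pi),D)$ is the multiplicity of $V(2\la-\rho)$ in $H_D(\pi)$. If $\pi$ is also unitary, then $D$ is a multiple of a self-adjoint operator, so $D=0$ on $\cC(\pi)$.

\subsection{Category $\cO$}
Let $\sM(\xi)$ be the Verma module of $\frg_0$ with highest weight $\xi-\rho$, and $\sL(\xi)$ its simple quotient. For $w\in\widetilde W_\la$ put $\sM_w=\sM(-w^{-1}\la)$ and $\sL_w=\sL(-w^{-1}\la)$. Let $\cO$ be the sum of the blocks of the BGG category whose simple objects are these $\sL_w$. It has finite global dimension, and its projective objects have Verma flags \cite{Hu}. We write $\sM_w^\vee$ for the dual Verma module.

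\begin{theorem}[{\cite[Section 5]{BG}, \cite[Kapitel 6]{Ja}}]\label{thm-BG}
For $\mathsf N\in\cO$, let $\Phi(\mathsf N)$ be the $K$-finite dual of the $\frg$-module $\mathsf N\boxtimes\sM(\la)$. The contravariant functor $\Phi$ is exact, and
$$\Phi(\sM_w)\cong X(w^{-1}\la,-\la),\qquad \Phi(\sL_w)\cong J(w^{-1}\la,-\la)\cong J(\la,-w\la).$$
\end{theorem}

We also need the Kazhdan--Lusztig conjecture in its homological form. See \cite[Theorem 8.11]{Hu} for the integral case, and \cite[Theorem 11]{So} for the reduction to that case. Length and Bruhat order refer to $W_\la$.

\begin{theorem}\label{thm-KL}
For $y,w\in W_\la$ one has $P_{y,w}(q)=\sum_i q^{(l(w)-l(y)-i)/2}\dim\Ext^i_\cO(\sL_w,\sM_y^\vee)$. In particular, these groups vanish unless $i\equiv l(w)-l(y) \pmod 2$.
\end{theorem}

Together the two theorems give the following identity in the Grothendieck group:
\begin{equation}\label{eq-char}
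J(\la,-w\la)=\sum_{y\le w}(-1)^{l(w)-l(y)}P_{y,w}(1)\,X(\la,-y\la)\qquad(w\in W_\la).
\end{equation}
By passing to a finite cover, it holds for connected complex reductive groups as well.

\subsection{General strategy}
The argument has four steps.
\begin{itemize}
\item[(i)] A deformation shows that only the tempered principal series has Dirac cohomology.
\item[(ii)] We resolve $\sL_w$ by projectives. On these $D^2\neq0$, but a correction of the differential cancels $D^2$. The Verma filtration and (i) then give Theorem \ref{thm-A}.
\item[(iii)] For a unitary module, Theorem \ref{thm-A} prescribes a multiplicity in $\pi\otimes V(\rho)$. We transfer this equality to the group with root system $\Delta_\la$, where it forces $w=w_I$. This reduces the question of unitarity to $M_I$.
\item[(iv)] On $M_I$ the annihilator is a maximal ideal, and unitarity forces its Goldie rank to be one. This leaves only Table \ref{tab}.
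\end{itemize}

\section{Irreducible modules}\label{sec-irr}
In this section $G$ is of arbitrary type. By Section \ref{sec-dirac}, Theorem \ref{thm-A} amounts to the following statement.

\begin{proposition}\label{prop-main}
Let $w\in\widetilde W_\la$ and $\pi=J(\la,-w\la)$. Then $h(\cC(\pi),D)=2^{\lfloor\ell/2\rfloor}P_{e,w}(1)$ if $w\in W_\la$, and $h(\cC(\pi),D)=0$ otherwise.
\end{proposition}

Note that $P_{e,w}(1)\geq1$, since $P_{e,w}$ has constant term $1$ and nonnegative coefficients. Put $\Psi:=\cC\circ\Phi$. This is an exact contravariant functor from $\cO$ to finite dimensional spaces.

\subsection{Principal series}
Analogues of the next lemma are known for the Dirac index \cite{BPT} and for graded Hecke algebras \cite{C}.

\begin{lemma}\label{lem-ps}
{\rm (a)} The space $\Psi(\sM_e)$ has dimension $2^{\lfloor\ell/2\rfloor}$, and $D=0$ on it.

{\rm (b)} If $y\neq e$, there is a linear operator $D'$ on $\Psi(\sM_y)$ with $DD'+D'D=1$.
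\end{lemma}
\begin{proof}
(a) The weight $2\la$ occurs once in $V(2\la-\rho)\otimes V(\rho)$, and $V(\rho)$ is self-dual. So the dimension follows from \eqref{eq-frob} and \eqref{eq-spin}. The module $X(\la,-\la)$ is unitary, so $D=0$.

(b) Put $\mu=y^{-1}\la+\la$ and $\nu=y^{-1}\la-\la$. Then $\nu\ne0$ because $\la$ is regular. In the compact picture, the modules
$$X_t=X\big(\tfrac12(t\nu+\mu),\tfrac12(t\nu-\mu)\big),\qquad t\in\bbR,$$
are realized on one $K$-module, and the action of $\frg$ is polynomial in $t$. We obtain a polynomial family of operators $D_t$ on the fixed space $\cC(X_1)=\Psi(\sM_y)$, with $D_1=D$. By \eqref{eq-square},
$$D_t^2=4\|\la\|^2-\|\mu\|^2-t^2\|\nu\|^2.$$
Differentiating at $t=1$ gives $D\dot D_1+\dot D_1D=-2\|\nu\|^2\neq0$.
\end{proof}

\subsection{Resolutions}
Let $\Omega$ be the shifted Casimir element of $\frg_0$, and put $z:=2(\Omega-\|\la\|^2)$. It annihilates every $\sM_y$, $\sM_y^\vee$ and $\sL_y$. On $\Phi(\mathsf N)$, the element $\Omega_R$ acts by $\|\la\|^2$ and $\Omega_L$ acts by $\Phi(\Omega)$. So \eqref{eq-square} becomes
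\begin{equation}\label{eq-z}
D^2=-\Psi(z)\quad\text{on }\Psi(\mathsf N),\qquad \mathsf N\in\cO.
\end{equation}
Choose a finite projective resolution $(\sP_\bullet,\partial_0)$ of $\sL_w$, and put $\sP=\bigoplus_i\sP_i$. The following construction is due to Shamash and Eisenbud \cite[Section 7]{Ei}.

\begin{lemma}\label{lem-htpy}
There are morphisms $\partial_k:\sP_i\to\sP_{i+2k-1}$ $(k\geq1)$ such that $\partial:=\sum_{k\geq0}\partial_k$ satisfies $\partial^2=z$.
\end{lemma}
\begin{proof}
Since $z$ kills $\sL_w$, it is null-homotopic on $\sP_\bullet$. This gives $\partial_1$. Let $k\ge2$, and suppose that $\partial'=\partial_0+\dots+\partial_{k-1}$ satisfies
$$\partial'^2=z+c+(\text{terms of degree}>2k-2),$$
with $c$ of degree $2k-2$. The map $\partial'$ commutes with $\partial'^2-z$, and the lowest term of this relation is $\partial_0c=c\,\partial_0$. Thus $c$ defines a class in $\Ext^{2-2k}(\sL_w,\sL_w)=0$. Hence $-c=\partial_0\partial_k+\partial_k\partial_0$ for some $\partial_k$, which completes the inductive step. The process stops because the resolution is finite.
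\end{proof}

\subsection{Proof of Proposition \ref{prop-main}}
Let $\epsilon$ act on $\Psi(\sP_i)$ by $(-1)^i$, and consider
$$\mathbb D:=\Psi(\partial)+\epsilon D\quad\text{on }\Psi(\sP).$$
The operator $D$ commutes with $\epsilon$ and with $\Psi(\partial)$, while $\epsilon$ anticommutes with $\Psi(\partial)$. By \eqref{eq-z} and Lemma \ref{lem-htpy}, $\mathbb D^2=\Psi(z)+D^2=0$. We compute $h(\Psi(\sP),\mathbb D)$ in two ways. Both rest on the exact triangle in cohomology, by which $h$ is unchanged when an acyclic subspace or quotient is discarded.

\medskip
First, $\Psi(\sL_w)$ embeds in $\Psi(\sP_0)$ as the kernel of $\Psi(\partial_0)$. The $\Psi(\partial_k)$ with $k\ge1$ lower degrees, so they vanish on it, and $\mathbb D$ restricts to $D$ there. On the quotient $\Psi(\sP)/\Psi(\sL_w)$, the operator $\Psi(\partial_0)$ has degree $1$ and is exact, and the other terms of $\mathbb D$ have degree at most $0$. The top component of a $\mathbb D$-cycle is therefore of the form $\Psi(\partial_0)v$, and subtracting $\mathbb Dv$ lowers the top degree. So the quotient is acyclic, and
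\begin{equation}\label{eq-first}
h(\Psi(\sP),\mathbb D)=h(\cC(\pi),D).
\end{equation}

Second, list $\widetilde W_\la$ as $y_1,y_2,\dots$ so that Verma modules with larger highest weights come first. Let $\sP^{(j)}\subseteq\sP$ be the submodule generated by the weight spaces for the highest weights of $\sM_{y_1},\dots,\sM_{y_j}$. Every endomorphism of $\sP$ preserves this filtration. Since $\sP$ has a Verma flag,
$$\sP^{(j)}/\sP^{(j-1)}\cong\sM_{y_j}\otimes E_{y_j}^*,\qquad E_y:=\Hom_\cO(\sP,\sM_y^\vee),$$
and endomorphisms of $\sP$ act through the second factor \cite[Section 3.7]{Hu}. Applying $\Psi$ gives a $\mathbb D$-stable filtration of $\Psi(\sP)$ with subquotients $\Psi(\sM_y)\otimes E_y$, on which
$$\mathbb D=1\otimes\partial^*+D\otimes\epsilon .$$
Here $\partial^*$ is composition with $\partial$. It has square zero because $z$ kills $\sM_y^\vee$.

For $y\ne e$, Lemma \ref{lem-ps}(b) shows that $D'\otimes\epsilon$ is a contracting homotopy for $\mathbb D$. So only $y=e$ contributes, and Lemma \ref{lem-ps}(a) gives
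\begin{equation}\label{eq-second}
h(\Psi(\sP),\mathbb D)=2^{\lfloor\ell/2\rfloor}\,h(E_e,\partial^*).
\end{equation}

The cohomology of $(E_e,\partial_0^*)$ is $\Ext^\bullet_\cO(\sL_w,\sM_e^\vee)$. As $\partial_0^*$ is the leading term of $\partial^*$, its rank is at most that of $\partial^*$. Both operators are odd, so the two $\mathbb Z/2$-graded complexes have the same Euler characteristic. Therefore
$$\Big|\sum_i(-1)^i\dim\Ext^i_\cO(\sL_w,\sM_e^\vee)\Big|\ \le\ h(E_e,\partial^*)\ \le\ \sum_i\dim\Ext^i_\cO(\sL_w,\sM_e^\vee).$$
If $w\in W_\la$, both bounds equal $P_{e,w}(1)$ by Theorem \ref{thm-KL}. Otherwise $\sL_w$ and $\sM_e^\vee$ lie in different blocks, and both bounds are $0$. With \eqref{eq-first} and \eqref{eq-second}, this proves the proposition. \qed

\begin{example}
(a) Let $G=SL(4,\bbC)$ and $w=s_2s_1s_3s_2$, so that $P_{e,w}=1+q$. The Hermitian module $J(\rho,-w\rho)$ has Dirac cohomology $4V(\rho)$. This is twice the multiplicity found in the Dirac series.

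(b) In Type $E_8$ the weight and root lattices coincide, so $\widetilde W_\la=W_\la$. Hence \emph{every} irreducible module whose infinitesimal character is allowed by \cite{HP} has nonzero Dirac cohomology. At $\la=\rho/2$ there are $|W(D_8)|=5160960$ of them.
\end{example}

\section{Reduction to Levi subgroups}\label{sec-levi}
From now on $G$ is simply laced, and all roots satisfy $\langle\al,\al\rangle=2$. The goal of this section is:

\begin{proposition}\label{prop-levi}
{\rm (a)} If $w\in W_\la$ and $J(\la,-w\la)$ is unitary, then $w=w_I$ for some $I\subseteq\Pi_\la$.

{\rm (b)} For any $I\subseteq\Pi_\la$, the module $\pi_I:=J_{M_I}(\la,-w_I\la)$ has unitary central character, and $J(\la,-w_I\la)=\Ind_{M_IN}^G(\pi_I\otimes{\bf 1})$. This module is unitary if and only if $\pi_I$ is.
\end{proposition}

For $w\in W_\la$, put
$$m_G(\la,w):=\dim\Hom_K\big(V(2\la-\rho),J(\la,-w\la)\otimes V(\rho)\big).$$
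By \eqref{eq-spin} and Proposition \ref{prop-main},
\begin{equation}\label{eq-m}
m_G(\la,w)\geq P_{e,w}(1),\quad\text{with equality if and only if $D=0$ on }\cC(J(\la,-w\la)).
\end{equation}
In particular, equality holds for unitary modules.

\subsection{Passage to the integral roots}
Since $G$ is simply laced, $\Delta_\la$ is the root system of a connected reductive subgroup $G'\supseteq H$. Objects attached to $G'$ will carry a prime. Let $G''$ be the simply connected cover of its derived group.

\begin{lemma}\label{lem-mono}
For $w\in W_\la$ one has $m_G(\la,w)\geq m_{G''}(\la,w)\geq m_{G''}(\rho',w)$.
\end{lemma}
\begin{proof}
Formula \eqref{eq-char} has the same coefficients for $G$ and for $G'$. By \eqref{eq-frob}, it follows that $J(\la,-w\la)|_K=\Ind_{K'}^KJ'(\la,-w\la)$. Hence
$$m_G(\la,w)=\dim\Hom_{K'}\big(V(2\la-\rho)\otimes V(\rho),J'(\la,-w\la)\big).$$
The character of $V(\rho)$ is $\prod_{\al>0}(e^{\al/2}+e^{-\al/2})$. So $V(\rho)\cong V'(\rho')\otimes S'$ as a $\frk'$-module, where $S'$ is the spin module of the orthogonal complement of $\frk'$ in $\frk$. The weight $(2\la-\rho)+(\rho-\rho')$ is maximal in $V(2\la-\rho)\otimes S'$. Thus $V(2\la-\rho)\otimes V(\rho)$ contains $V'(2\la-\rho')\otimes V'(\rho')$. The center of $\frk'$ acts by the restriction of $2\la$ both on this submodule and on $J'(\la,-w\la)$. This proves the first inequality.

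\smallskip
For the second, we may assume that $G=G''$, so that $\eta:=\la-\rho$ is dominant integral. We localize on the flag variety $\mathcal B\times\mathcal B$ of $\frg$ \cite{BB}. Write $J(\rho,-w\rho)=\Gamma(\mathcal M)$, with $\mathcal M$ an irreducible $K_\bbC$-equivariant $\mathcal D$-module. By the translation principle, $J(\la,-w\la)=\Gamma(\mathcal M\otimes\mathcal L)$, where $\mathcal L$ is the line bundle whose space of sections has extremal weight $(\eta,-\eta)$. A nonzero section $f=f_1\boxtimes f_2$ of this weight is a $\frk$-highest weight vector of weight $2\eta$.

Every $K_\bbC$-orbit is irreducible and projects onto both factors $\mathcal B$. So no orbit lies in the zero set of $f$. The local sections of $\mathcal M$ supported in this zero set therefore form a proper $\mathcal D$-submodule, which must be $0$. It follows that multiplication by $f$ gives an injection
$$J(\rho,-w\rho)\otimes V(\rho)\longrightarrow J(\la,-w\la)\otimes V(\rho).$$
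It sends $\frk$-highest weight vectors of weight $\rho$ to $\frk$-highest weight vectors of weight $\rho+2\eta=2\la-\rho$.
\end{proof}

\subsection{Infinitesimal character $\rho$}
The next lemma does not assume unitarity. It will be applied to $G''$.

\begin{lemma}\label{lem-rho}
Let $\la=\rho$ and $\pi=J(\rho,-w\rho)$. If $D=0$ on $\cC(\pi)$, then $w=w_I$ for a set $I$ of simple roots.
\end{lemma}
\begin{proof}
Write $x=x^L+x^R$ for the decomposition of $x\in\frk$ along the two factors of $\frg$. Let $x_a$ be an orthonormal basis of $\frk$, the form being scaled so that $\sum x_a^2$ acts on $V(\kappa)$ by $\|\kappa+\rho\|^2-\|\rho\|^2$. Up to a common scalar, we may take $Z_a=x_a^L-x_a^R$.

We use Kostant's cubic element \cite{K}. It is the multiple $\gamma$ of $\sum\langle[x_a,x_b],x_c\rangle Z_aZ_bZ_c\in C(\frp)^K$ for which $\gamma Z_a+Z_a\gamma$ is the action of $x_a$ on $S_G$. Since $1\otimes\gamma$ preserves $\cC(\pi)$, its anticommutator with $D$ vanishes there. This anticommutator is a nonzero multiple of $\sum(x_a^L-x_a^R)\otimes x_a$. By \eqref{eq-spin}, the two operators
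$$A^L=\sum x_a^L\otimes x_a\otimes1,\qquad A^R=\sum x_a^R\otimes x_a\otimes 1$$
therefore agree on $Y:=(\pi\otimes V(\rho)\otimes V(\rho))^K$.

Put $\Omega_K=\sum x_a^2\otimes1\otimes1$. On $Y$, the Casimir operator of $\frk$ for the first two factors equals that for the third, which is $3\|\rho\|^2$. Thus $\Omega_K+2A^L+2A^R=0$, and so $\Omega_K=-4A^L$. Now make $F=V(\rho)\otimes V(\rho)$ a $(\frg,K)$-module, with $x^L$ acting on the first factor and $x^R$ on the second. Then $\Omega_L$ acts on $\pi\otimes F$ by $4\|\rho\|^2+2A^L$. Hence
\begin{equation}\label{eq-cas}
\Omega_K=8\|\rho\|^2-2\Omega_L\quad\text{on }Y=(\pi\otimes F)^K .
\end{equation}

We claim that $c:=\|\rho-w\rho\|^2$ is an eigenvalue of $\Omega_L$ on $Y$. In the Grothendieck group,
$$X(\rho,-y\rho)\otimes F=\sum_{\sigma_1,\sigma_2}X(\rho+\sigma_1,-y\rho+\sigma_2),$$
where $\sigma_1,\sigma_2$ run over the weights of $V(\rho)$ with multiplicity. A term has a $K$-fixed vector exactly when it has the form $X(\xi,\xi)$, and it then contributes the eigenvalue $\|\xi\|^2$. In that case $\|\xi-\rho\|^2\le\|\rho\|^2$ and $\|\xi+y\rho\|^2\le\|\rho\|^2$. Adding these gives $\|\xi\|^2\le\langle\xi,\rho-y\rho\rangle$, so $\|\xi\|\le\|\rho-y\rho\|$. The bound is attained at $\sigma_1=-y\rho$, $\sigma_2=\rho$.

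If $y<w$, then $y\rho-w\rho$ is a nonzero sum of positive roots, so $\|\rho-y\rho\|^2<c$. The multiplicity of $c$ as a generalized eigenvalue is additive in exact sequences, and in \eqref{eq-char} it is nonzero for the term $y=w$ alone. This proves the claim.

By \eqref{eq-cas}, $\pi$ has a $K$-type $V(\kappa)$ with
$$\|\kappa+\rho\|^2=9\|\rho\|^2-2\|\rho-w\rho\|^2=\|(\rho+w\rho)+\rho\|^2 .$$
By \eqref{eq-frob}, $\rho+w\rho$ is a weight of $V(\kappa)$. Any weight $\mu\neq\kappa$ of $V(\kappa)$ satisfies $\|\mu+\rho\|<\|\kappa+\rho\|$. So $\rho+w\rho=\kappa$, which is dominant.

Let $I$ be the set of simple roots $\al$ with $w^{-1}\al<0$. Dominance gives $\langle\rho,w^{-1}\al\rangle=-1$ for $\al\in I$, so $I_1:=-w^{-1}I$ consists of simple roots. Let $\beta$ be a positive root outside $\bbR I$. Then $w^{-1}\beta$ lies outside $\bbR I_1$, and modulo $\bbR I_1$ it is a sum of positive roots. So it is positive. Thus the positive roots made negative by $w^{-1}$ are exactly those in $\bbR I$, and $w=w_I$.
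\end{proof}

\subsection{Proof of Proposition \ref{prop-levi}}
(a) By unitarity, \eqref{eq-m} and Lemma \ref{lem-mono},
$$P_{e,w}(1)=m_G(\la,w)\geq m_{G''}(\rho',w)\geq P_{e,w}(1).$$
So equality holds in \eqref{eq-m} for $G''$ and $\rho'$, and Lemma \ref{lem-rho} applies.

\smallskip
(b) The central character of $\pi_I$ is unitary because $\la-w_I\la\in\bbR I$. The simple integral roots of $\la$ for $M_I$ are the elements of $I$. So the formulas \eqref{eq-char} for $J(\la,-w_I\la)$ and for $\pi_I$ have the same index set and the same coefficients. By induction in stages, $\Ind_{M_IN}^G(\pi_I\otimes{\bf 1})$ and $J(\la,-w_I\la)$ are equal in the Grothendieck group. Since the latter is irreducible, they are isomorphic.

By Theorem \ref{thm-Zh}, $\pi_I$ is Hermitian. The invariant form on the irreducible induced module is unique up to a scalar, and is obtained by integrating the form of $\pi_I$ over $K$. Every $(M_I\cap K)$-type occurs in some $K$-type, so one form is definite exactly when the other is. \qed

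\section{Simple factors of Type $A$, $D$ and $E$}\label{sec-simple}
The restriction of $\pi_I$ to the derived group of $M_I$ is a tensor product over the simple factors $\cF$. For each of them the integral roots of $\la_\cF$ have full rank, and $w_I$ restricts to the longest element of the integral Weyl group. It remains to treat this situation.

\begin{proposition}\label{prop-simple}
Let $G$ be simple and simply laced, let $\Delta_\la$ have rank $\ell$, and let $w_\la$ be the longest element of $W_\la$. Then $\pi=J(\la,-w_\la\la)$ is unitary if and only if $\la$ occurs in Table \ref{tab}. In that case $\pi$ is a unipotent representation attached to the orbit listed there.
\end{proposition}

For $\xi\in\la+\Lambda$ strictly dominant for $\Delta_\la^+$, put
$$d(\xi):=\prod_{\al\in\Delta_\la^+}\frac{\langle\xi,\al\rangle}{\langle\rho',\al\rangle}=\dim V'(\xi-\rho').$$

\subsection{Integral roots}\label{sec-roots}
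Label each simple root $\al_i$ of $\Delta$ by the positive integer $\langle2\la,\al_i\rangle$. For adjacent nodes write $\al_{ij}=\al_i+\al_j$. Put $\Sigma_\la:=\{\al\in\Delta\ |\ \langle\la,\al\rangle=1\}$. This is a subset of $\Pi_\la$.

\begin{lemma}\label{lem-one}
The set $\Sigma_\la$ consists of the $\al_i$ labelled $2$ and the $\al_{ij}$ with both nodes labelled $1$. It has fewer than $\ell$ elements unless $\la=\rho$.
\end{lemma}
\begin{proof}
The first statement is clear. The second holds because a nonempty forest has fewer edges than vertices.
\end{proof}

We now check the third and fourth columns of the table. In Type $D$ they can be read off from the coordinates, and $V'(\la-\rho')$ is a half-spin module of $D_a$. In the five rows of Type $E$, the set $\Sigma_\la$ has $\ell-1$ elements. The root
$$\beta:=\al_2+\al_3+\al_4+\al_5$$
satisfies $\langle\la,\beta\rangle=2$ and is not a sum of two elements of $\Sigma_\la$. Hence $\Pi_\la=\Sigma_\la\cup\{\beta\}$, and $\la-\rho'$ is the fundamental weight of $\Delta_\la$ attached to $\beta$. The diagram of $\Pi_\la$ always contains the chain
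$$\al_{34}\ \text{---}\ \al_{56}\ \text{---}\ \al_{24}\ \text{---}\ \al_{13}\ \text{---}\ \al_{45}.$$
Its other edges are those of the following list whose ends belong to $\Pi_\la$:
$$\al_{45}\ \text{---}\ \al_{67}\ \text{---}\ \beta,\qquad \al_{56}\ \text{---}\ \al_{78},\qquad \al_{56}\ \text{---}\ \al_7\ \text{---}\ \al_8 .$$
This gives the listed types. It also shows that $V'(\la-\rho')$ is the standard module of the factor $A_1$, $A_7$ or $D_8$. In each of the five cases, this module and its dual are the only nontrivial irreducible $\frk'$-modules of dimension at most $d(\la)$.

\subsection{Annihilators}
Let $\cI(\xi)$ be the unique maximal ideal of $U(\frg_0)$ with infinitesimal character $\xi$. It equals $\Ann\sL(\xi)$ when $\xi$ is dominant for its integral roots. We use the following case of Joseph's theorem on Goldie rank polynomials. For a systematic study of completely prime maximal ideals, see McGovern \cite{McG}.

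\begin{theorem}[\cite{Jo}; see also {\cite[Kapitel 12 and 14]{Ja}}]\label{thm-Jo}
There is a constant $c>0$, depending only on the coset $\la+\Lambda$, such that $U(\frg_0)/\cI(\xi)$ has Goldie rank $c\,d(\xi)$ for all $\xi\in\la+\Lambda$ strictly dominant for $\Delta_\la^+$.
\end{theorem}

The second half of the next lemma is a known observation; compare \cite[Chapter 7]{V}.

\begin{lemma}\label{lem-ann}
The left and right annihilators of $\pi=J(\la,-w_\la\la)$ are maximal ideals. If $\pi$ is unitary, then $U(\frg_0)/\cI(\la)$ has Goldie rank one.
\end{lemma}
\begin{proof}
We have $\pi=\Phi(\sL(-w_\la\la))$, and $-w_\la\la$ is dominant for $\Delta_\la^+$. So the left annihilator contains the image of a maximal ideal under the principal anti-automorphism. It is therefore maximal, and equals $\cI(\la)$. The module $\pi$ is Hermitian, and taking adjoints interchanges the two factors of $\frg$. So the right annihilator is maximal too.

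Let $\pi$ be unitary, and let $u$ be an operator on $\pi$ coming from the enveloping algebra of the left factor. Its adjoint $u^*$ comes from the right factor, so it commutes with $u$. If $u^2=0$, then $(u^*u)^2=0$, and positivity gives $u=0$. Thus the prime ring $U(\frg_0)/\cI(\la)$ has no nonzero nilpotent elements. It is therefore a domain.
\end{proof}

\subsection{Proof of Proposition \ref{prop-simple}}
Suppose that $\pi$ is unitary. Identify $\frh_0$ with its dual. The element $\exp(2\pi i\la)$ of the adjoint group has square $1$, and determines $\la$ modulo $\Lambda$. Its centralizer has root system $\Delta_\la$, so it is semisimple. By Cartan's classification of inner involutions, the conjugacy classes of such elements correspond bijectively to the entries in the third column of Table \ref{tab}. Hence there are an entry $\la_0$ of the table and a conjugate $\xi\in W\la$ with $\xi\in\la_0+\Lambda$. Using $W_{\la_0}$, we make $\xi$ dominant for $\Delta^+_{\la_0}$. Primes now refer to $\Delta_{\la_0}$.

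By Lemma \ref{lem-ann} and Theorem \ref{thm-Jo}, $c\,d(\xi)=1\le c\,d(\la_0)$. Thus
$$d(\xi)\le d(\la_0).$$
We show that this forces $\xi\in W\la_0$, and so $\la=\la_0$.
\begin{itemize}
\item If $\la_0=\rho$, then $d(\xi)=1$ and $\xi=\rho$. This is the only case in Type $A$.
\item In the row of Type $D$, the coordinates of $\xi-\rho'$ lie in $\mathbb Z+\frac12$ on one of the two blocks. A genuine irreducible module of $Spin(2n)$ has dimension at least $2^{n-1}$, with equality only for the half-spin modules. So $\xi$ differs from $\la_0$ at most by the sign of the coordinate $\frac12$ and, when $a=b$, by an exchange of the blocks. Since $\la_0$ has a zero coordinate, $\xi\in W\la_0$.
\item In the rows of Type $E$, Lemma \ref{lem-one} gives $d(\xi)=d(\la)>1$. By Section \ref{sec-roots}, $V'(\xi-\rho')$ is $V'(\la_0-\rho')$ or its dual. So $\xi=\la_0$ or $\xi=-w_{\la_0}\la_0$. In all five rows $-\la_0\in W\la_0$.
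\end{itemize}

Conversely, let $\la$ occur in the table. If $\la=\rho$, then $\pi$ is trivial. In Type $D$, $\pi$ is the module $\pi_u^{even}$ or $\pi_u^{odd}$ of \cite[Theorem 3.1]{BDW}, according to the parity of $a$. These are unipotent representations, shown to be unitary in \cite{B}.

In Type $E$, the tables of \cite{MM} show that $\la$ is the infinitesimal character of the unipotent ideal attached to the listed rigid orbit. The same paper proves that unipotent ideals are maximal, so this ideal is $\cI(\la)=\cI(-\la)$. By Lemma \ref{lem-ann} it annihilates $\pi$ on both sides. Finally, \cite[Theorem 5.25]{DM} states that an irreducible Harish-Chandra bimodule annihilated on both sides by a unipotent ideal is unitary. \qed

\medskip
Theorem \ref{thm-B} now follows from Theorem \ref{thm-A} and Propositions \ref{prop-levi} and \ref{prop-simple}. For its last assertion, \eqref{eq-m} gives $m_G(\la,w_I)=P_{e,w_I}(1)=1$.

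\section{Scattered representations}\label{sec-count}
Following \cite{DD}, a member $J(\la,-w\la)$ of $\widehat G^d$ is called scattered if $w$ fixes no fundamental weight. The rest of $\widehat G^d$ is obtained from scattered representations of Levi subgroups by cohomological induction in the good range.

\begin{proposition}\label{prop-count}
Complex $E_8$ has exactly $131$ scattered representations. Their parameters $(\la,I)$ are as follows.
\begin{itemize}
\item[(a)] For each of the $128$ sets $\mathcal E$ of edges of the Dynkin diagram, label the ends of these edges by $1$ and the other nodes by $2$. This defines $2\la$. Let $I$ consist of the $\al_{ij}$ with $ij\in\mathcal E$ and the $\al_i$ labelled $2$. These modules are induced from unitary characters.
\item[(b)] Take $\la=\rho/2$ and $I=\Pi_\la\setminus\{\al_{67}\}$. This module is induced from the unipotent representation of $E_7$ attached to $(3A_1)'$, twisted by a unitary character.
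\item[(c)] Take $\la$ in one of the last two rows of Table \ref{tab}, and $I=\Pi_\la$.
\end{itemize}
\end{proposition}
\begin{proof}
A dominant weight is fixed by $w_I$ exactly when it is orthogonal to $I$. So we must find the pairs $(\la,I)$ of Theorem \ref{thm-B} for which every node lies in the support of an element of $I$.

By Lemma \ref{lem-one} applied to each $\cF$, all the $\la_\cF$ belong to the first row of the table if and only if $I\subseteq\Sigma_\la$. In that case, let $\mathcal E$ be the set of edges $ij$ with $\al_{ij}\in I$. The ends of these edges have label $1$. Every other node must itself belong to $I$, and so has label $2$. This gives (a).

Now let some $\la_\cF$ belong to another row. The subdiagram $D_4$ of $\cF$ has all its labels equal to $1$, and a root with label $1$ is simple in $\Delta$. So this subdiagram is $\{\al_2,\al_3,\al_4,\al_5\}$. In particular $\cF$ is unique, and $I\subseteq\Sigma_\la\cup\{\beta\}$.

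We use repeatedly that an element of $I$ which is not orthogonal to some root of $\cF$ is itself a root of $\cF$. The set $I$ contains $\al_1$ or $\al_{13}$, so $\al_1$ is a root of $\cF$. It contains one of $\al_{56}$, $\al_6$, $\al_{67}$, so $\al_6$ or $\al_{67}$ is a simple root of $\cF$. Thus $\cF$ is of Type $E$. By the table this last simple root has label $1$, so it is $\al_6$. In the same way, $\al_7$ or $\al_{78}$ is a simple root of $\cF$.

If it is $\al_7$, then $\al_8$ is a root of $\cF$ as well. So $\cF=G$, and we obtain (c). If it is $\al_{78}$, its label must be $2$. Then $\la=\rho/2$, the factor $\cF$ is of Type $E_7$ with $2\la_\cF=[1,1,1,1,1,1,2]$, and we obtain (b).
\end{proof}

\begin{remark}
The same proof gives $2^5+1=33$ scattered representations for $E_6$, and $2^6+2=66$ for $E_7$. These agree with the numbers found by computer in \cite{D} and \cite{DW}.
\end{remark}

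\end{document}
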